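\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exa}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\textbf{Regulating Oligopolistic Competition with Multidimensional and Correlated Costs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the regulation of an oligopoly in which each firm privately knows both its marginal and its fixed cost, and firms' information may be correlated. Price competition with lump-sum transfers, yardstick price caps, and a bid for the fixed cost is without loss in every market if and only if no group of a firm's types is strictly better informed about rivals than another, in the sense of Blackwell. Independence is a special case, and the result covers the whole interim Pareto frontier. When the condition fails, there is a market with one-dimensional costs in which posted prices are strictly suboptimal, whatever the entry rule and transfers.
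\end{abstract}

\noindent\textbf{JEL classification:} D40, D82, L5\\
\textbf{Keywords:} regulation, price caps, multidimensional types, correlated types

\section{Introduction}

\citet{BM} show how to regulate a monopolist that is privately informed about its cost. \citet{YZ} carry the analysis over to an oligopoly with differentiated goods. They find that efficient regulation is price competition with lump-sum transfers and ``yardstick'' caps that depend on rivals' prices, which they call a PRYCE CAP mechanism. Their proof rests on three assumptions. Types are independent. A single number determines both a firm's marginal cost and its fixed cost. And the cumulative welfare weight on a firm's types never exceeds their cumulative probability.

In this paper, we remove the last two assumptions and find the exact replacement for the first. Marginal and fixed costs may have any bounded distribution, with no density or regularity required, and we treat every interim efficient mechanism. Say that beliefs are \emph{unranked} if no group of a firm's types is strictly better informed about rivals than another group. This holds under independence, and also under the conditions of \citet{CM} and \citet{MR}.

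We prove that if beliefs are unranked, every efficient mechanism is equivalent to price competition with lump-sum transfers and yardstick caps, where a firm's cap now also depends on a bid for its fixed cost. Firms may attach a filing, which affects entry and sales only in exact ties. Any other mechanism can be replaced by one of this form with no loss to any firm and an arbitrarily small loss to consumers. We also prove the converse. For every prior with ranked beliefs, there is a market in which all posted-price mechanisms fall short by a fixed margin.

The intuition is as follows. Fix each type's expected sales and probability of entry. The best way to serve consumers subject to these targets is governed by their shadow values. Each target belongs to one type of one firm, so the firm knows its own shadow values and can announce them as a price and a bid. Under independence, reallocating consumers while keeping the targets does not affect incentives. Under correlation it does, but unranked beliefs let the regulator repair the damage with bets whose expected cost is negligible. With ranked beliefs such bets are costly, and it is cheaper to let a firm's price move with what its rivals report.

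Several of these ideas have antecedents. The shadow values generalize the virtual costs of \citet{M81}. \citet{CDW} show that optimal auctions with finitely many multidimensional types maximize virtual welfare, and \citet{KSTZ} establish duality for a continuum of i.i.d.\ additive types. \citet{Rochet} studies a monopolist with private marginal and fixed costs. The idea of eliciting beliefs for free and then screening types that share a belief is in \citet{FL}, who treats revenue-maximizing auctions. Our bets build on \citet{MR}, and we construct them by duality, as do \citet{Rahman} and \citet{LRS}. Our converse uses the observation of \citet{RS} that the curvature of costs determines whether a correlated signal removes rents. To our knowledge, the characterization of the priors under which posted prices suffice is new, as is the extension of the PRYCE CAP theorem to two-dimensional costs.

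Section \ref{s:model} sets up the model and Section \ref{s:main} states the two theorems. Sections \ref{s:pf1} and \ref{s:pf2} prove them. Section \ref{s:ex} shows why bids and filings are needed. Section \ref{s:ext} gives two extensions, and Section \ref{s:con} concludes. The lemmas are proved in the Appendix.

\section{Model}\label{s:model}

\subsection{Primitives}

There are $N\ge1$ firms, each with one good. Firm $i$ privately observes a type $\theta_i$ in a standard Borel space $\Theta_i$, with marginal distribution $G_i$. If it enters and sells $q$ units, its cost is $c_i(\theta_i)q+k_i(\theta_i)$. The map $\gamma_i=(c_i,k_i)$ is measurable, bounded, and nonnegative. We fix an affine subspace $L_i\subseteq\R^2$ that contains its range. In \citet{YZ}, $\gamma_i=(\theta_i,\kappa_i\theta_i)$ and $L_i$ is a line.

The prior has a density $\rho$ with respect to $G_1\times\dots\times G_N$, where $0<\underline\rho\le\rho\le\overline\rho<\infty$. Write $\ip{a}{\beta}=\int a\beta\,dG_{-i}$, and let $\|\cdot\|$ be the norm of $L^2(G_{-i})$. The \emph{belief} of type $\theta_i$ is $\beta_i(\theta_i)=\rho(\theta_i,\cdot)$. After we discard a null set of types, it lies in
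\[
B_i=\{\beta\in L^2(G_{-i}):\ \underline\rho\le\beta\le\overline\rho,\ \ip{1}{\beta}=1\}.
\]
Let $\mu_i$ be the distribution of $\beta_i(\theta_i)$.

A unit mass of consumers have unit demand. Their values $v\in\R^N_+$ have a distribution $F$ with finite mean.

\subsection{Indirect Mechanisms}

An \emph{allocation} $x$ specifies the probability $x_E$ that exactly the firms in $E$ enter, and the probability $x_{E,i}(v)$ that $E$ enters and consumer $v$ receives good $i\in E$. Feasibility requires $\sum_{i\in E}x_{E,i}(v)\le x_E$. Gross value, sales, and entry probabilities are
\[
w=\sum_{E}\sum_{i\in E}\int v_i\,x_{E,i}\,dF,\qquad q_i=\sum_{E\ni i}\int x_{E,i}\,dF,\qquad r_i=\sum_{E\ni i}x_E .
\]
Put $\zeta_i=(q_i,r_i)$, so that firm $i$'s expected cost is $\gamma_i\cdot\zeta_i$.

A \emph{mechanism} consists of a set of messages for each firm, a measurable map from message profiles $s$ to an allocation and revenues $t_i(s)$, and a Bayes--Nash equilibrium, possibly mixed, in which almost every type best responds. Each firm can opt out, in which case it does not enter and receives nothing. We require that a firm's revenue, after any message and under its equilibrium strategy, be integrable against rivals' play, and that its interim profit $\Pi_i(\theta_i)$ be integrable.

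A mechanism induces an \emph{allocation rule} $x(\theta)$. Total surplus and consumer surplus are\footnote{Revenues are thus averaged over rivals' types first. When they are jointly integrable, $\Sigma$ is gross value less payments, as usual. We use the order of integration only when a firm has infinitely many possible beliefs. In that case the bets of Lemma \ref{l:bets} are bounded for each report, but need not be bounded across reports.}
\[
\TS(x)=\E\Big[w-\sum_i\gamma_i\cdot\zeta_i\Big],\qquad \Sigma=\TS(x)-\sum_i\E\,\Pi_i .
\]

\subsection{Defining Efficiency}

We use interim efficiency, in the sense of \citet{HM}.

\begin{defi}
One mechanism \emph{dominates} another if it gives weakly more to consumers and to almost every type of every firm, and strictly more to consumers or to a set of types of positive probability. A mechanism is \emph{efficient} if none dominates it. Two mechanisms are \emph{equivalent} if they give the same payoff to consumers and to almost every type of every firm.
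\end{defi}

\subsection{Unranked Beliefs}

Let $\mathcal H_i$ be the set of functions $\beta\mapsto\max_{j\le n}\ip{a_j}{\beta}$ on $B_i$, where $n$ is finite and each $a_j$ is bounded. These are the values of finite decision problems whose payoffs depend on rivals' types. A \emph{group} is a probability measure $\nu$ on $B_i$ with $\nu\le K\mu_i$ for some $K<\infty$. An example is the distribution of beliefs within a set of types of positive probability.

\begin{defi}
Beliefs are \emph{ranked} if some firm $i$ has two groups $\nu\neq\nu'$ such that $\int h\,d\nu\ge\int h\,d\nu'$ for all $h\in\mathcal H_i$. Otherwise they are \emph{unranked}.
\end{defi}

This is the order of \citet{Blackwell}. By \citet[Theorem 2]{Strassen}, two probability measures on a compact convex metrizable subset of a locally convex space that are ordered by all continuous convex functions are the marginals of a martingale. The set $B_i$ is of this kind in the weak topology, and each continuous convex function on it is a uniform limit of members of $\mathcal H_i$. So $\nu$ and $\nu'$ are ordered as above if and only if there are random beliefs with
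\begin{equation}\label{e:mart}
\beta\sim\nu,\qquad\beta'\sim\nu',\qquad\E[\beta\mid\beta']=\beta'.
\end{equation}

\begin{exa}[Independence]
Each firm has one belief, so beliefs are unranked.
\end{exa}

\begin{exa}[Extreme beliefs]
By \eqref{e:mart}, beliefs are unranked if no belief of a firm is a nondegenerate mixture of its beliefs. This weakens the conditions of \citet{CM} and \citet{MR}, since types with different costs may share a belief. With finitely many types it is also necessary.
\end{exa}

\begin{exa}[Linear correlation]
Let two types be uniform on $[0,1]$, with $\rho=1+\alpha(2\theta_1-1)(2\theta_2-1)$ and $0<|\alpha|<1$. Beliefs are affine in $\theta_1$, so the group of all types is better informed than the group $\theta_1\in[\frac14,\frac34]$. Beliefs are ranked, however small $\alpha$ is.
\end{exa}

\section{Efficiency of Extended PRYCE CAP Mechanisms}\label{s:main}

Suppose each firm announces a price and a fixed-cost bid, $y_i=(p_i,f_i)$. Taken at face value, the announcements assign to a set of entrants $E$ the surplus
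\[
J(E,y)=\int\max_{j\in E}(v_j-p_j)^+\,dF-\sum_{j\in E}f_j,\qquad J(\emptyset,y)=0.
\]
An allocation is \emph{competitive at $y$} if every set that enters with positive probability maximizes $J(\cdot,y)$, and almost every consumer makes an optimal choice, possibly to buy nothing, among the entrants at prices $p$. Every allocation satisfies
\begin{equation}\label{e:comp}
w-\sum_iy_i\cdot\zeta_i\le\sum_Ex_EJ(E,y)\le\max_EJ(E,y),
\end{equation}
with equality throughout if and only if it is competitive at $y$. The \emph{default} competitive allocation breaks all ties in a fixed order.

\begin{defi}
In an \emph{extended PRYCE CAP mechanism}:
\begin{enumerate}
\item Each firm opts out or submits $(p_i,f_i)\in L_i$ together with a filing $m_i$.
\item The allocation among participating firms is competitive at the submitted prices and bids.
\item Firm $i$'s revenue is $p_iq_i-\tau_i(s)$, for a lump-sum tax $\tau_i$.
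\end{enumerate}
\end{defi}

The entry rule is a yardstick cap. Hold rivals' announcements fixed and let
\[
\Delta_i(p_i)=\max_{E\ni i}\,[J(E,y)+f_i]-\max_{E\not\ni i}J(E,y).
\]
Firm $i$ enters if $\Delta_i(p_i)>f_i$ and is excluded if $\Delta_i(p_i)<f_i$. The function $\Delta_i$ is convex and nonincreasing, and it falls from $\infty$ to $0$ as $p_i$ runs over $\R$. So for each $f_i>0$ there is a unique cap $\bar p_i$ with $\Delta_i(\bar p_i)=f_i$. The firm enters below the cap and is excluded above it. A firm with $f_i\le0$ enters whenever it adds value.

In the environment of \citet{YZ}, the constraint $y_i\in L_i$ forces $f_i=\kappa_ip_i$, so there is no separate bid. For $\kappa_i>0$ the cap solves $\Delta_i(\bar p_i)=\kappa_i\bar p_i$ and depends only on rivals' prices. For $\kappa_i=0$ entry is free and no cap is needed. This is their mechanism, except that we make tie-breaking explicit and allow negative prices.\footnote{With cumulative welfare weights $\Lambda_i$ and a density $g_i$, the virtual cost is $\theta_i+(G_i-\Lambda_i)/g_i$. Their assumption $\Lambda_i\le G_i$ keeps it nonnegative. If $\theta_i$ is uniform on $[0,1]$ and all weight is on the lowest type, it is $2\theta_i-1$.}

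\begin{thm}\label{t:1}
Suppose beliefs are unranked. Then, for all costs and all value distributions:
\begin{enumerate}
\item[(i)] Every efficient mechanism is equivalent to an extended PRYCE CAP mechanism with almost surely the same allocation.
\item[(ii)] For every mechanism and every $\varepsilon>0$, some extended PRYCE CAP mechanism gives almost every type of every firm at least the same profit and lowers consumer surplus by at most $\varepsilon$.
\end{enumerate}
If types are independent, (ii) holds with $\varepsilon=0$, and in both parts each firm's tax can be taken to depend only on its own message.
\end{thm}

The converse holds against a much larger class. Call a mechanism a \emph{posted-price mechanism} if each participating firm's message includes a price and consumers choose optimally among the entrants at those prices. Entry and revenues may depend on all messages in any way.

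\begin{thm}\label{t:2}
Suppose beliefs are ranked. Then there are costs with $k_i\equiv0$, and a value distribution, for which some mechanism gives consumers strictly more than the supremum of consumer surplus over all posted-price mechanisms. If type spaces are finite, that mechanism can be taken to be efficient.
\end{thm}

Hence conclusion (ii) holds in every market if and only if beliefs are unranked. With finitely many types, the same is true of (i).

\section{Proof of Theorem \ref{t:1}}\label{s:pf1}

When a firm $i$ and two of its types $\theta_i,\theta_i'$ are fixed, primes denote evaluation at $\theta_i'$. Thus $\beta=\beta_i(\theta_i)$, $\gamma'=\gamma_i(\theta_i')$, $\zeta_i'=\zeta_i(\theta_i',\cdot)$, and so on.

By the revelation principle, a mechanism induces an allocation rule $x$, ex post profits $\pi_i(\theta)$, and sets of types $T_i$ of probability one such that, for all $\theta_i,\theta_i'\in T_i$, we have $\Pi_i(\theta_i)=\ip{\pi_i(\theta_i,\cdot)}{\beta}\ge0$ and
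\begin{equation}\label{e:ic}
\Pi_i(\theta_i)\ \ge\ \ip{\pi_i'}{\beta}+(\gamma'-\gamma)\cdot\ip{\zeta_i'}{\beta}.\tag{IC}
\end{equation}
Conversely, any such $(x,\pi)$ with integrable $\Pi_i$ is a mechanism with messages $T_i$ and revenues $t_i=\pi_i+\gamma_i\cdot\zeta_i$. We remove null sets from $T_i$ whenever convenient.

Let $D_i=L_i-L_i$, a linear subspace. The \emph{reduced form} $z^x$ of an allocation rule is
\[
z_i^x(\theta_i)=\text{the orthogonal projection of }\E[\zeta_i\mid\theta_i]\text{ on }D_i .
\]
It is an element of $Z=\prod_iL^\infty(G_i;D_i)$. Both $z^x$ and $\TS(x)$ are affine in $x$, and $\TS$ is bounded. A reduced form is \emph{interior} if all points of $Z$ close to it in norm are reduced forms.

Any $(\zeta_i)_i$ with $0\le q_i\le r_i\le1/N$ is feasible: let firm $i$ enter alone with probability $r_i$ and ration its good at random. Fix a point $\bar\zeta$ in the interior of this triangle, and a small $\eta>0$. There is then an allocation rule $x^0$ with
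\[
\zeta_i^0(\theta)=\bar\zeta-\eta\,\gamma_i(\theta_i),
\]
and its reduced form $z^0$ is interior.

The first lemma is the only place where we use the assumption on beliefs. It provides bets that penalize a misreported belief as heavily as we like, at almost no expected cost.

\begin{lem}\label{l:bets}
Suppose beliefs are unranked. Fix a firm $i$, a nonnegative $g\in L^1(\mu_i)$, and $M,\varepsilon>0$. There is a measurable $b(\theta_i,\theta_{-i})$, bounded for each $\theta_i$, whose value $h(\theta_i)=\ip{b(\theta_i,\cdot)}{\beta}$ satisfies $\E h\le\int g\,d\mu_i+\varepsilon$ and, for all $\theta_i,\theta_i'$ in a set of probability one,
\[
h(\theta_i)\ge g(\beta),\qquad \ip{b'}{\beta}\le h(\theta_i)-M\|\beta-\beta'\|^2 .
\]
\end{lem}

With these bets, and after a small step toward $z^0$, only the reduced form matters for incentives.

\begin{lem}\label{l:imp}
Suppose beliefs are unranked. Fix a mechanism with allocation rule $x^*$, reduced form $z^*$, and profits $\Pi_i^*$, and let $z^\lambda=(1-\lambda)z^*+\lambda z^0$. There is a constant $C$ such that, for every $\lambda\in(0,1]$, every allocation rule with reduced form $z^\lambda$ belongs to a mechanism with $\Pi_i\ge\Pi_i^*$ almost everywhere and $\sum_i\E\,\Pi_i\le\sum_i\E\,\Pi_i^*+C\lambda$.
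\end{lem}

The next lemma produces prices and bids that depend only on a firm's own type. It takes the place of ironing.

\begin{lem}\label{l:price}
Let $x^*$ have reduced form $z^*$, let $\hat z$ be interior, and let $C\ge0$. Suppose that
\begin{equation}\label{e:star}
\TS(x)\le\TS(x^*)+C\lambda\quad\text{whenever }\lambda\in(0,1]\text{ and }z^x=(1-\lambda)z^*+\lambda\hat z .
\end{equation}
Then there are integrable $y_i:\Theta_i\to L_i$ such that $x^*(\theta)$ is almost surely competitive at $(y_i(\theta_i))_i$.
\end{lem}

\begin{lem}\label{l:dec}
A mechanism whose allocation is almost surely competitive at $(y_i(\theta_i))_i$, for measurable $y_i:\Theta_i\to L_i$, is equivalent to an extended PRYCE CAP mechanism with almost surely the same allocation. If types are independent, each tax can be taken to depend only on the firm's own message.
\end{lem}

\paragraph{Part (i).}
Take an efficient mechanism and the constant $C$ of Lemma \ref{l:imp}. Suppose some $x$ with $z^x=z^\lambda$ had $\TS(x)>\TS(x^*)+C\lambda$. Lemma \ref{l:imp} would then give a mechanism with weakly higher profits and strictly higher consumer surplus, which is impossible. So \eqref{e:star} holds with $\hat z=z^0$, and Lemmas \ref{l:price} and \ref{l:dec} give (i).

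\paragraph{Part (ii).}
Take any mechanism, with consumer surplus $\Sigma^*$, and $\lambda\in(0,1]$. Allocation rules form a weak$^*$ compact set on which $\TS$ and $x\mapsto z^x$ are weak$^*$ continuous. So some $x$ maximizes $\TS$ subject to $z^x=z^\lambda$, and
\[
\TS(x)\ge(1-\lambda)\TS(x^*)+\lambda\TS(x^0).
\]
Because reduced forms make up a convex set, $z^\lambda$ is interior. Lemma \ref{l:price} therefore applies to $x$, with $\hat z=z^\lambda$ and constant zero. By Lemmas \ref{l:imp} and \ref{l:dec}, $x$ is the allocation rule of an extended PRYCE CAP mechanism with $\Pi_i\ge\Pi_i^*$ and
\[
\Sigma\ge\Sigma^*-\lambda\big(C+|\TS(x^*)-\TS(x^0)|\big).
\]
Taking $\lambda$ small gives (ii).

\paragraph{Independent types.}
Now \eqref{e:ic} reads
\begin{equation}\label{e:icind}
\Pi_i(\theta_i)\ge\Pi_i(\theta_i')+(\gamma'-\gamma)\cdot z_i^x(\theta_i'),
\end{equation}
and any $(x,\Pi)$ with $\Pi_i\ge0$ that satisfies \eqref{e:icind} is a mechanism with $\pi_i=\Pi_i$. Take a sequence of mechanisms along which $\Sigma$ approaches its supremum subject to $\Pi_i\ge\Pi_i^*$ for all $i$. Profits have bounded means, and by \eqref{e:icind} bounded oscillation, so they are uniformly bounded. By weak compactness in $L^2$ and Mazur's lemma, we may pass to convex combinations along which $x$, $z^x$, and $\Pi$ converge almost everywhere. The limit satisfies \eqref{e:icind} on a set of probability one and attains the supremum. No mechanism raises its consumer surplus without lowering profits, which is all that the proof of (i) used. So it is equivalent to an extended PRYCE CAP mechanism, and (ii) holds with $\varepsilon=0$. \qed

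\section{Proof of Theorem \ref{t:2}}\label{s:pf2}

Say firm 1 has two ranked groups, both at most $K\mu_1$. Draw $(\beta,\beta')$ as in \eqref{e:mart}. Then draw types $\theta_1$ and $\theta_1'$ independently from $G_1$ conditional on holding these beliefs. Both types have laws at most $KG_1$, and $\E[\beta\mid\theta_1']=\beta'$. Since $\beta\ne\beta'$ with positive probability, there is an event $A\subseteq\Theta_{-1}$ such that $\sigma(\theta_1)=\ip{\mathbf 1_A}{\beta_1(\theta_1)}$ satisfies
\[
V:=\E\,\Var(\sigma\mid\theta_1')>0 .
\]

Let $v_1$ be uniform on $[0,1]$. For $j\ne1$, let $v_j=0$ and $c_j=1$. For $\delta\in(0,\frac1{32}]$, set
\[
c_1=c=\tfrac12-\tfrac18\sigma-\delta\sigma^2\in[\tfrac14,\tfrac12].
\]
In the first best, firm 1 sells $\bar q=1-c\in[\frac12,\frac34]$. Let $\TS^{\mathrm{fb}}$ be expected first-best surplus. A realized outcome loses, relative to the first best, at least
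\begin{equation}\label{e:loss}
\tfrac12(q_1-\bar q)^2+\sum_{j\ne1}q_j,
\end{equation}
with equality if good 1 goes to those who value it most.

\paragraph{A mechanism with loss of order $\delta^2$.}
Let all firms report their types. Exclude the rivals and pay them nothing. Firm 1 serves the consumers with the highest values, with
\[
q_1=\bar q-8\delta(\mathbf 1_A-\sigma),\qquad t_1=c\,q_1-(\tfrac18+2\delta\sigma)\,\bar q\,(\mathbf 1_A-\sigma).
\]
Truthful profit is zero. Write $e=\sigma-\sigma'$. Then $c'-c=(\frac18+2\delta\sigma')e+\delta e^2$ and $e(c'-c)\ge e^2/8$. So type $\theta_1$ earns from reporting $\theta_1'$
\[
(c'-c)(\bar q'-8\delta e)-(\tfrac18+2\delta\sigma')\bar q'e=\delta e^2\bar q'-8\delta e(c'-c)\le0 .
\]
Truth-telling is an equilibrium, and by \eqref{e:loss},
\begin{equation}\label{e:up}
\Sigma=\TS^{\mathrm{fb}}-32\delta^2\,\E[\sigma(1-\sigma)]\ge\TS^{\mathrm{fb}}-8\delta^2 .
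\end{equation}

\paragraph{Posted prices lose order $\delta$.}
Take any posted-price mechanism. Let $Q=\min\{1,(1-p_1)^+\}$, with $Q=0$ if firm 1 opts out. Realized sales never exceed $Q$. They equal $Q$ unless firm 1 stays out or a rival enters at a negative price. In the first case $q_1=0$, and in the second $\sum_{j\ne1}q_j=1-q_1$. In both cases \eqref{e:loss} is at least $\frac1{32}$. It is also at least $\frac1{32}$ if $q_1<\frac14$.

Let $\ell(\theta)$ be the expected loss at profile $\theta$, and $\bar\ell(\theta_1)=\E[\ell\mid\theta_1]$. The expectation $d(\theta_1)$ of $Q$ does not depend on $\theta_{-1}$. The previous paragraph gives
\[
|q_1(\theta)-d(\theta_1)|\le32\,\ell(\theta),\qquad d(\theta_1)\ge\tfrac14-8\,\bar\ell(\theta_1).
\]
Let $R=\overline\rho/\underline\rho\ge1$. Since $|c'-c|\le\frac14$ and $\beta\le R\beta'$, \eqref{e:ic} implies
\[
\Pi_1(\theta_1)\ge\ip{\pi_1'}{\beta}+(c'-c)\,d'-8R\,\bar\ell' .
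\]
Take expectations given $\theta_1'$. The first term on the right becomes $\Pi_1(\theta_1')\ge0$, and $\E[c'-c\mid\theta_1']=\delta\Var(\sigma\mid\theta_1')$. Using $8\delta\le R$, we get
\[
\E[\Pi_1(\theta_1)\mid\theta_1']\ge\tfrac{\delta}{4}\Var(\sigma\mid\theta_1')-9R\,\bar\ell' .
\]
Both types have laws at most $KG_1$. So, with expectations now under the prior, $K\,\E\,\Pi_1+9RK\,\E\,\ell\ge\delta V/4$. Hence
\begin{equation}\label{e:down}
\Sigma\le\TS^{\mathrm{fb}}-\E\,\ell-\E\,\Pi_1\le\TS^{\mathrm{fb}}-\frac{\delta V}{36RK}.
\end{equation}
For small $\delta$, \eqref{e:up} and \eqref{e:down} prove the first claim.

With finitely many types, the incentive and participation constraints are finitely many linear inequalities in $(\zeta,\Pi,\pi)$. Their projection on $(\zeta,\Pi)$ is therefore closed. Allocation rules are compact, and profits are bounded wherever $\Sigma$ is bounded below. So some mechanism maximizes $\Sigma$ and, subject to that, total expected profit. It is efficient and does at least as well as \eqref{e:up}. \qed

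\section{Why Bids and Filings Are Needed}\label{s:ex}

\subsection{Bids}

Let $N=2$, let $v_1$ be uniform on $[0,1]$, and let $v_2=\frac12$. Firm 2 has no fixed cost, and $c_2$ is $0$ or $1$ with equal probability. Independently, $(c_1,k_1)$ is uniform on $[\frac18,\frac38]\times[0,\frac18]$. The Vickrey--Clarke--Groves mechanism maximizes total surplus, so it is efficient. It is competitive at $y_i=\gamma_i$, and firm 1's cap is
\[
\bar p_1=1-(\tfrac12-p_2)^+-\sqrt{2f_1}.
\]
When $c_2=1$, firm 1 always enters and serves exactly the consumers with $v_1\ge c_1$. In any equivalent posted-price mechanism it must therefore post $p_1=c_1$. When $c_2=0$, it enters if and only if $k_1<\frac12(\frac12-c_1)^2$. Its price reveals nothing about $k_1$, so no mechanism in which firms submit only prices is equivalent to this one.

\subsection{Filings}

\citet{YZ} set tie-breaking aside. For exact equivalence it matters, even in their environment. Let $N=1$, $v=1$, and $k=0$, with $c$ uniform on $[0,1]$. Consider the mechanism with sales $q^*(c)=\min\{1,2(1-c)\}$ and profit $\int_c^1q^*$. By the envelope formula, every mechanism satisfies
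\[
\Sigma+2\int_{1/2}^1\Pi(c)\,dc=\int_0^{1/2}(1-2c)\,q(c)\,dc .
\]
Our mechanism maximizes this expression. A dominating mechanism would do so too. It would then have the same $\Sigma$, the same profits on $[\frac12,1]$, and $q=1$ below $\frac12$, and hence the same profits everywhere. So our mechanism is efficient.

Its profit on $[\frac12,1]$ is $(1-c)^2$. With a price as the only message and a deterministic cap, sales take at most three values, so profit is piecewise linear. In the extended mechanism, all types above $\frac12$ post the price $1$, and the filing determines how many of the indifferent consumers buy.

\section{Extensions}\label{s:ext}

\subsection{Dispensing with Filings}

Under independence and smooth demand, a little noise in the caps replaces the filings. In the environment of \citet{YZ}, firms then submit a price and nothing else.

\begin{prop}
Suppose types are independent and $F$ has a density. Fix a mechanism and $\varepsilon>0$. There is another mechanism in which each firm submits only $(p_i,f_i)\in L_i$ and pays a tax that depends only on this pair, and the allocation is competitive at $(p_i,f_i+\omega_i)_i$, where the regulator draws the $\omega_i$ independently and uniformly from $[0,\varepsilon]$. It gives almost every type at least the same profit and lowers consumer surplus by at most $(N+1)\varepsilon$.
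\end{prop}

\begin{proof}
Let allocation rules depend on $\omega$ as well as $\theta$. Choose $x$ to maximize $\TS(x)-\E\sum_i\omega_ir_i$ subject to $z^x=z^\lambda$. The proof of Lemma \ref{l:price} applies word for word to this objective. It shows that $x$ is almost surely competitive at $(p_i(\theta_i),f_i(\theta_i)+\omega_i)_i$, where $y_i=(p_i,f_i)$ takes values in $L_i$. For any announcements, ties between sets of entrants have probability zero and indifferent consumers have measure zero. So $x$ is almost surely the default allocation.

Apply Lemma \ref{l:imp} to the average of $x$ over $\omega$, obtaining profits $\Pi_i$. Let $(\hat q_i,\hat r_i)$ be firm $i$'s expected sales and entry probability when it submits $(p,f)$ and rivals follow $y_{-i}$. Set
\[
\tau_i(p,f)=p\,\hat q_i+\sup_{\theta_i\in T_i}\big\{-\gamma_i(\theta_i)\cdot(\hat q_i,\hat r_i)-\Pi_i(\theta_i)\big\}.
\]
No message gives a type in $T_i$ more than $\Pi_i(\theta_i)$. By \eqref{e:icind}, the supremum at $(p,f)=y_i(\theta_i)$ is attained by $\theta_i$, so that message gives exactly $\Pi_i(\theta_i)$. Finally, $\TS(x)\ge(1-\lambda)\TS(x^*)+\lambda\TS(x^0)-N\varepsilon$. Take $\lambda$ small.
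\end{proof}

\subsection{Nonlinear Costs and Capacity Constraints}

Constant marginal cost cannot be dropped from Theorem \ref{t:1}. Let $v_1,v_2$ be independent and uniform on $[0,1]$, with no fixed costs. Let $c_2$ be uniform on $[\frac12,1]$, and let firm 1 have zero cost and capacity $\frac14$. In the first best, the consumers who buy nothing form the rectangle $[0,P]\times[0,c_2]$, where
\[
\int_P^1\min\{1,v_1-P+c_2\}\,dv_1=\tfrac14 .
\]
Consumers choose this allocation only if $p_1=P$. But $P$ is strictly increasing in $c_2$, which firm 1 does not know.\footnote{The discussion of capacity constraints in Section 6.1 of the arXiv version of \citet{YZ} takes the multiplier on capacity to be constant. In general it varies with the type profile.}

What survives is competition in cost schedules. Let firm $i$ have capacity $\bar q_i\in(0,1]$ and, if it enters, the nonnegative cost $\gamma_i(\theta_i)\cdot\varphi_i(q_i)$. Here $\gamma_i$ is bounded with values in an affine subspace $L_i\subseteq\R^{n_i}$, and $\varphi_i:[0,\bar q_i]\to\R^{n_i}$ is continuous with linearly independent coordinates. An allocation is now a lottery over feasible pairs $(E,q)$. Gross value is $W(q)$, the value of the best matching of consumers to the quantities $q$, which is continuous because $F$ has finite mean.

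\begin{prop}
If beliefs are unranked, then for every efficient mechanism there are integrable $y_i:\Theta_i\to L_i$ such that, almost surely, $(E,q)$ maximizes $W(q)-\sum_{i\in E}y_i(\theta_i)\cdot\varphi_i(q_i)$.
\end{prop}

\begin{proof}
Let $\zeta_i$ be the expectation of $\mathbf 1\{i\in E\}\varphi_i(q_i)$ under the lottery. By linear independence, $0$ and finitely many values of $\varphi_i$ are the vertices of a full-dimensional simplex. Select each firm with probability $1/N$ and mix over its vertices. This makes a neighborhood of some $(\bar\zeta_i)_i$ feasible, so $x^0$ can be defined as before. The proof of Lemma \ref{l:imp} is unchanged, with $\sqrt2$ replaced by a bound on $|\zeta_i|$ and $M$ enlarged accordingly. In the last step of the proof of Lemma \ref{l:price}, replace the default allocation by a measurable maximizer of the stated objective, which exists by the measurable maximum theorem. Now argue as in part (i).
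\end{proof}

\section{Conclusion}\label{s:con}

The case for regulating through posted prices and yardstick caps does not depend on one-dimensional costs, on particular welfare weights, or on independence. With constant marginal costs, it holds in every market exactly when beliefs are unranked. Our proof shows that the prices and bids exist but, unlike ironing in one dimension, gives no formula for them. We have also assumed that the prior's density is bounded above and away from zero, and that firms are risk neutral toward bets that may be large.

\appendix
\section{Omitted Proofs for Section \ref{s:pf1}}

\subsection{Proof of Lemma \ref{l:bets}}

Drop the subscript $i$. We first show that the convex cone $\mathcal H$ is dense in $L^1(\mu)$. If not, the Hahn--Banach theorem gives a nonzero $\phi\in L^\infty(\mu)$ with $\int\phi h\,d\mu\ge0$ for all $h\in\mathcal H$. The constants $\pm1$ belong to $\mathcal H$, so $\int\phi^+d\mu=\int\phi^-d\mu>0$. After normalization, $\phi^+\mu$ and $\phi^-\mu$ are two distinct ranked groups, a contradiction.

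It follows that the functions $H(\beta)=M\|\beta\|^2+\max_j\ip{a_j}{\beta}$ are also dense in $L^1(\mu)$. Each is the value of a bet that adds a finite menu to the quadratic scoring rule of \citet{Brier}. Indeed, let $j'$ be the first maximizing index at $\beta'$, and put
\[
b_H(\beta')=M(2\beta'-\|\beta'\|^2)+a_{j'} .
\]
This is a bounded function of rivals' types, and
\begin{equation}\label{e:score}
\ip{b_H(\beta')}{\beta}\le H(\beta)-M\|\beta-\beta'\|^2,\quad\text{with equality if }\beta=\beta'.
\end{equation}

Let $\delta=\varepsilon/3$. Choose $e_n\in(0,\delta2^{-n}]$ so small that $\int_A(g+\delta)\,d\mu\le\delta2^{-n}$ whenever $\mu(A)\le e_n/\delta$. Set $R_1=B$. Given $R_n$, choose $H_n$ of the above form within $e_n$, in $L^1(\mu)$, of the function that equals $g+\delta$ on $R_n$ and $-\delta$ elsewhere. Set $R_{n+1}=R_n\cap\{H_n\le g\}$.

The approximation error is at least $\delta$ on $R_{n+1}$ and on $\{H_n>0\}\setminus R_n$. So each of these sets has measure at most $e_n/\delta\le2^{-n}$. Therefore almost every belief has $H_n>g$ for some $n$. By the Borel--Cantelli lemma, it has $H_n>0$ for only finitely many $n$. Thus $h=\max_nH_n$ is attained and exceeds $g$ almost everywhere, and
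\[
\int h\,d\mu\le\sum_n\int H_n^+\,d\mu\le\sum_n\Big(\int_{R_n}(g+\delta)\,d\mu+e_n\Big)\le\int g\,d\mu+3\delta .
\]
Give type $\theta_i'$ the bet $b_{H_n}(\beta')$, where $n$ is the first index that attains $h(\beta')$. Since $H_n\le h$, the claim follows from \eqref{e:score}. \qed

\subsection{Proof of Lemma \ref{l:imp}}

Fix a firm and drop the subscript $i$. Note that $|\zeta|\le\sqrt2$. If two types in $T$ share a belief, \eqref{e:ic} shows that their profits differ by at most $C_0$, where $C_0$ is $\sqrt2$ times the diameter of the range of $\gamma$. Hence $\Pi^*\le g(\beta)$ almost everywhere, where $g(\beta)=\E[\Pi^*\mid\beta]+C_0$ is nonnegative and integrable.

Let $\Pi^0=|\zeta^0|^2/(2\eta)$. Write $d=|\gamma-\gamma'|$ and $e=\|\beta-\beta'\|$. Since $\zeta^0-\zeta^{0\prime}=\eta(\gamma'-\gamma)$ and $\gamma'-\gamma\in D$,
\begin{equation}\label{e:strong}
\Pi^{0\prime}+(\gamma'-\gamma)\cdot z^{0\prime}=\Pi^0-\tfrac\eta2d^2 .
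\end{equation}

Apply Lemma \ref{l:bets} to $\lambda g$, with $M=4/(\lambda\eta)$ and $\varepsilon=\lambda$, to obtain $b$ and $h$. Given $x$ with reduced form $z^\lambda$, set $\pi=(1-\lambda)\pi^*+\lambda\Pi^0+b$. Then
\[
\Pi=(1-\lambda)\Pi^*+\lambda\Pi^0+h\ge\Pi^*,\qquad\E\,\Pi\le\E\,\Pi^*+\lambda\big(\E\,\Pi^0+\E\,g+1\big).
\]
Summing the last bracket over firms defines $C$.

It remains to check \eqref{e:ic}. For any allocation rule, with reduced form $z$, the Cauchy--Schwarz inequality gives
\[
\big|(\gamma'-\gamma)\cdot(\ip{\zeta'}{\beta}-z')\big|=\big|(\gamma'-\gamma)\cdot\ip{\zeta'}{\beta-\beta'}\big|\le\sqrt2\,de .
\]
Applying this to $x$ and to $x^*$ yields
\[
(\gamma'-\gamma)\cdot\ip{\zeta'}{\beta}\le(1-\lambda)(\gamma'-\gamma)\cdot\ip{\zeta^{*\prime}}{\beta}+\lambda(\gamma'-\gamma)\cdot z^{0\prime}+2\sqrt2\,de .
\]
Add $\ip{\pi'}{\beta}$ to both sides, and use \eqref{e:ic} for the original mechanism, \eqref{e:strong}, and Lemma \ref{l:bets}. The payoff from reporting $\theta_i'$ is then at most
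\[
\Pi-\tfrac{\lambda\eta}2d^2-\tfrac4{\lambda\eta}e^2+2\sqrt2\,de\le\Pi,
\]
by the inequality of arithmetic and geometric means. \qed

\subsection{Proof of Lemma \ref{l:price}}

First, \eqref{e:star} also holds at $\lambda=0$. If $z^x=z^*$, mix $x$ with weight $\lambda$ on a rule whose reduced form is $\hat z$, apply \eqref{e:star}, and let $\lambda\to0$.

For $\xi\in Z$, define
\[
\Phi(\xi)=\sup\big\{\TS(x)-C\lambda:\ \lambda\in[0,1],\ z^x=(1-\lambda)z^*+\lambda\hat z+\xi\big\},
\]
with $\sup\emptyset=-\infty$. The function $\Phi$ is concave and bounded above, and $\Phi(0)=\TS(x^*)$. Taking $\lambda=1$ shows that it is bounded below near $0$, because $\hat z$ is interior. A concave function on a normed space that is finite at a point and bounded below near it has a continuous supergradient there \citep[Chapter I]{ET}. So there are continuous linear functionals $\ell_i$ on $L^\infty(G_i;D_i)$ such that, for every allocation rule $x$,
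\begin{equation}\label{e:super}
\TS(x)\le\Phi(z^x-z^*)\le\TS(x^*)+\sum_i\ell_i(z_i^x-z_i^*).
\end{equation}

Next we discard the singular parts of these functionals, as \citet{Bewley} does for equilibrium prices. The decomposition theorem of \citet{YH}, applied to each coordinate, gives an integrable $\psi_i:\Theta_i\to D_i$ and sets $A_{i,n}$ with $G_i(A_{i,n})\to0$ such that
\[
\ell_i(\xi_i)=\E[\psi_i\cdot\xi_i]\quad\text{whenever $\xi_i$ vanishes on $A_{i,n}$ for some $n$.}
\]
Given $x$, let $x^n(\theta)=x^*(\theta)$ if $\theta_j\in A_{j,n}$ for some $j$, and $x^n(\theta)=x(\theta)$ otherwise. Then $z_i^{x^n}-z_i^*$ vanishes on $A_{i,n}$. Since $\psi_i$ takes values in $D_i$, \eqref{e:super} gives
\[
\TS(x^n)\le\TS(x^*)+\sum_i\E\big[\psi_i(\theta_i)\cdot(\zeta_i^{n}(\theta)-\zeta_i^*(\theta))\big].
\]
As $n\to\infty$, $x^n$ agrees with $x$ with probability tending to one. By dominated convergence, the same inequality holds for $x$.

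Put $y_i=\gamma_i+\psi_i$, which takes values in $L_i$. We have shown that $x^*$ maximizes $\E[w-\sum_iy_i(\theta_i)\cdot\zeta_i]$ over all allocation rules. The default allocation at $(y_i(\theta_i))_i$ attains the bound in \eqref{e:comp} at every $\theta$. Hence $x^*$ attains it almost surely. \qed

\subsection{Proof of Lemma \ref{l:dec}}

Replace $x(\theta)$ by the default allocation on the null set of profiles where it is not competitive. Shrink $T_i$ so that, for each $\theta_i\in T_i$, this changes $x(\theta_i,\cdot)$ only on a null set. Payoffs and \eqref{e:ic} are unaffected.

Let filings be elements of $\Theta_i$. Call a message \emph{consistent} if $m_i\in T_i$ and $(p_i,f_i)=y_i(m_i)$. If all messages are consistent, use the allocation $x(m)$ and the taxes $\tau_i=p_iq_i(m)-t_i(m)$. Otherwise, use the default allocation among participating firms, tax each inconsistent participant $|p_i|$, and tax the others nothing. The allocation is always competitive at the submitted prices and bids.

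Suppose each rival type $\theta_j\in T_j$ sends $(y_j(\theta_j),\theta_j)$. An inconsistent message then earns at most zero, and a consistent one earns what the report $m_i$ earned in the original mechanism. So these strategies form an equilibrium with the original allocation and payoffs.

If types are independent, instead tax each consistent message
\[
\E_{\theta_{-i}}\big[p_iq_i(m_i,\theta_{-i})-t_i(m_i,\theta_{-i})\big].
\]
This depends only on the firm's own message and leaves every type's expected payoff from every message unchanged. \qed

\end{document}
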